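\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\frD{\mathfrak{D}}

\begin{document}

\title[It\^o-Wentzell formula]{A short proof of the It\^o-Wentzell
formula for distribution-valued processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Krylov's It\^o-Wentzell formula for distribution-valued
processes from the finite-dimensional It\^o formula by expanding the
test function in a Fourier series. A single lemma on random signs
justifies the summation. It also shows that the suprema in the
integrability assumptions can be dropped.
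\end{abstract}

\maketitle

\section{Introduction and main result}

We work on a complete probability space $(\Omega,\cF,P)$ carrying a
filtration $\{\cF_{t},t\geq0\}$, where $\cF_{0}$ contains all null
sets, a stopping time $\tau$, and a sequence $w^{1}_{t},w^{2}_{t},\dots$
of independent $\{\cF_{t}\}$-Wiener processes. Time runs over
$\bR_{+}=[0,\infty)$, and predictability of a process includes
$\cF_{0}$-measurability of its initial value. The norms in $\bR$,
$\bR^{d}$, and $\ell_{2}$ are all written $|\cdot|$. Repeated indices
$i,j=1,\dots,d$ and $k=1,2,\dots$ are summed, but the index $n$ is
not.

A real-valued or $\ell_{2}$-valued distribution is a continuous linear
map $\phi\mapsto(q,\phi)$ from $C^{\infty}_{0}=C^{\infty}_{0}(\bR^{d})$
to $\bR$ or $\ell_{2}$. Its shifts are defined by
$(q(\cdot+x),\phi)=(q,\phi(\cdot-x))$. This expression is smooth in
$x$, and for every multi-index $\alpha$
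\begin{equation}\label{shift}
D^{\alpha}_{x}(q(\cdot+x),\phi)=((D^{\alpha}q)(\cdot+x),\phi).
\end{equation}
We abbreviate $\partial/\partial x^{i}$ to $D_{i}$ and $D_{i}D_{j}$ to
$D_{ij}$. The next two definitions come from \cite{Kr11}.

\begin{definition}\label{classes}
A distribution-valued function $q$ on $\Omega\times\bR_{+}$ belongs to
$\frD$ if $(q_{t},\phi)$ is predictable whenever
$\phi\in C^{\infty}_{0}$. It belongs to $\frD^{p}$, $p=1,2$, if in
addition
\begin{equation}\label{class}
\int_{0}^{T}\sup_{|x|\leq R}|(q_{t}(\cdot+x),\phi)|^{p}\,dt<\infty
\quad\text{(a.s.)}
\end{equation}
for all $\phi\in C^{\infty}_{0}$ and $T,R\in\bR_{+}$. The
corresponding classes for $\ell_{2}$-valued distributions are called
$\frD(\ell_{2})$ and $\frD^{p}(\ell_{2})$.
\end{definition}

\begin{definition}\label{sense}
For $u,f\in\frD$ and $g\in\frD(\ell_{2})$, the statement that
\begin{equation}\label{du}
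du_{t}=f_{t}\,dt+g^{k}_{t}\,dw^{k}_{t},\quad t\leq\tau,
\end{equation}
holds {\em in the sense of distributions\/} has two parts. First,
$fI_{0<t\leq\tau}\in\frD^{1}$ and
$gI_{0<t\leq\tau}\in\frD^{2}(\ell_{2})$. Second, given
$\phi\in C^{\infty}_{0}$, almost surely
\begin{equation}\label{weak}
(u_{t\wedge\tau},\phi)=(u_{0},\phi)
+\int_{0}^{t\wedge\tau}(f_{s},\phi)\,ds
+\int_{0}^{t\wedge\tau}(g^{k}_{s},\phi)\,dw^{k}_{s}
\quad\text{for all }t\in\bR_{+}.
\end{equation}
\end{definition}

For $i=1,\dots,d$ take predictable processes $b^{i}_{t}\in\bR$ and
$\sigma^{i\cdot}_{t}=(\sigma^{ik}_{t})\in\ell_{2}$. Put
$a^{ij}_{t}=\frac12(\sigma^{i\cdot}_{t},\sigma^{j\cdot}_{t})_{\ell_{2}}$
and $|\sigma_{t}|^{2}=\sum_{i,k}|\sigma^{ik}_{t}|^{2}$, and suppose
that
\begin{equation}\label{coef}
\int_{0}^{T}(|b_{t}|+|\sigma_{t}|^{2})\,dt<\infty
\quad\text{for all }T\in\bR_{+}.
\end{equation}
Let $x_{t}$ be a version, with all paths continuous and starting at
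zero, of
$$
x^{i}_{t}=\int_{0}^{t}b^{i}_{s}\,ds
+\int_{0}^{t}\sigma^{ik}_{s}\,dw^{k}_{s}.
$$
Our aim is a short proof of the following result, which is Theorem 1.1
of Krylov \cite{Kr11} and goes back to Lemma 4.7 of \cite{Kr99}.

\begin{theorem}\label{main}
Suppose that $u,f\in\frD$ and $g\in\frD(\ell_{2})$ satisfy \eqref{du}
in the sense of distributions. Then $v_{t}=u_{t}(\cdot+x_{t})$
satisfies, in the same sense,
\begin{equation}\label{dv}
\begin{split}
dv_{t}={}&\big[f_{t}(\cdot+x_{t})+a^{ij}_{t}D_{ij}v_{t}
+b^{i}_{t}D_{i}v_{t}
+(D_{i}g_{t}(\cdot+x_{t}),\sigma^{i\cdot}_{t})_{\ell_{2}}\big]\,dt\\
&+\big[g^{k}_{t}(\cdot+x_{t})+\sigma^{ik}_{t}D_{i}v_{t}\big]\,dw^{k}_{t},
\quad t\leq\tau.
\end{split}
\end{equation}
\end{theorem}

The idea is to write $\phi(y-x)=\sum_{n}h_{n}(x)\psi_{n}(y)$ for $x$
in a ball, which is done in Section \ref{sec:sep}. Then
$(v_{t},\phi)=\sum_{n}h_{n}(x_{t})(u_{t},\psi_{n})$, and the usual
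It\^o formula applies to each term. To add up the results we need
bounds for $(u,\psi_{n})$, $(f,\psi_{n})$, and $(g,\psi_{n})$ that are
uniform in $n$. One lemma, in Section \ref{sec:ub}, gives all three.
The summation is carried out in Section \ref{sec:proof}.

Besides It\^o's formula for smooth functions of finite-dimensional
continuous semimartingales, we use only the basic properties of the
stochastic integral. Namely, if $H$ is predictable and
$\ell_{2}$-valued and $\int_{0}^{T}|H_{s}|^{2}\,ds<\infty$ (a.s.),
then $\int_{0}^{t}H^{k}_{s}\,dw^{k}_{s}$ is a continuous local
martingale on $[0,T]$ with quadratic variation
$\int_{0}^{t}|H_{s}|^{2}\,ds$. For a sequence $H^{m}$ of such
processes
\begin{equation}\label{cont}
\int_{0}^{T}|H^{m}_{s}|^{2}\,ds\to0\quad\text{implies}\quad
\sup_{t\leq T}\Big|\int_{0}^{t}H^{mk}_{s}\,dw^{k}_{s}\Big|\to0,
\end{equation}
both limits being in probability (see Theorem 3.3.6 and Problem 1.5.25
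of \cite{KS}).

The proof in \cite{Kr11} has three stages. A stochastic Fubini theorem
is established first. It is combined with mollification to obtain a
real-valued It\^o-Wentzell formula. Finally, the hypotheses of that
formula are checked with the help of a joint continuity result for
martingale fields, which rests on the Burkholder-Davis-Gundy
inequalities and Sobolev embeddings. Krylov remarks that Riemann sums
could replace the first stage, with the continuity result still
required. Such a result is also required if one starts from the
classical formula in Theorem 3.3.1 of \cite{Ku}. None of the three
stages occurs below, and no stochastic integral depends on a spatial
parameter. Accordingly, we do not reprove the Fubini theorem or the
real-valued formula of \cite{Kr11}, which have other uses.

Another related method is to apply It\^o's formula to a duality
pairing. It was used in Hilbert spaces by Da Prato, Iannelli, and
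Tubaro and extended to UMD spaces in \cite{BNVW}, where the earlier
references are given. To apply it here one would first have to place
$u,f,g$, after localization, in one Banach space with integrable
norms, whereas Definition \ref{classes} allows the order of the
distributions to depend on $(\omega,t)$. For a nonrandom $u$
independent of $t$, formula \eqref{dv} is due to \"Ust\"unel
\cite{Us}. Fonseca-Mora \cite{FM21,FM25} develops stochastic
integration in duals of nuclear spaces by means of tensor products and
uses it to reprove \"Ust\"unel's formula. Our series is an explicit
tensor expansion, and we need nothing from that theory.

The two devices we combine are classical. Separating variables by a
Fourier series is familiar from proofs of the Schwartz kernel theorem
(see \cite{Fr}). The sign change in Lemma \ref{ub} is the reflection
argument behind L\'evy's inequalities (see Chapter 2 of \cite{Ka}).
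Random signs and Fubini's theorem are also a known way to turn almost
everywhere finiteness into uniform bounds, as in Stein \cite{St}.
Lemma \ref{ub} takes the place of regularity theorems for
distribution-valued processes such as that of Mitoma \cite{Mi}.

\section{A version of the uniform boundedness principle}\label{sec:ub}

Fix $T\in(0,\infty)$ and write $\|\cdot\|_{p}$ for the $L_{p}(0,T)$
norm of a scalar or vector function of $t$, with $\omega$ held fixed.
Call a sequence $\psi_{n}\in C^{\infty}_{0}$ {\em summable\/} if the
supports of the $\psi_{n}$ lie in one ball and
$\sum_{n}\sup|D^{\alpha}\psi_{n}|<\infty$ for every $\alpha$. In that
case $\sum_{n}c_{n}\psi_{n}$ converges in $C^{\infty}_{0}$ for any
bounded sequence of numbers $c_{n}$.

The exceptional set in the hypothesis of the next lemma may depend on
$\psi$, so the Banach-Steinhaus theorem cannot simply be applied for
each $\omega$.

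\begin{lemma}\label{ub}
Let $p\in[1,\infty]$ and let $q$ belong to $\frD$ or $\frD(\ell_{2})$.
Suppose that $\|(q,\psi)\|_{p}<\infty$ (a.s.) for each
$\psi\in C^{\infty}_{0}$. Then for every summable sequence $\psi_{n}$
$$
\sup_{n}\|(q,\psi_{n})\|_{p}<\infty\quad\text{(a.s.)}.
$$
\end{lemma}

Proof. Let $\mu$ be the law of a sequence
$\varepsilon=(\varepsilon_{n})$ of independent symmetric signs, and
put
$$
\psi^{\varepsilon}=\sum_{n}\varepsilon_{n}\psi_{n}\in C^{\infty}_{0},
\qquad S(\omega,\varepsilon)=\|(q(\omega),\psi^{\varepsilon})\|_{p}.
$$
Since $(q_{t},\psi^{\varepsilon})=\sum_{n}\varepsilon_{n}(q_{t},\psi_{n})$
is measurable in $(\omega,t,\varepsilon)$, the function $S$ is jointly
measurable. For each $\varepsilon$ it is finite (a.s.). By Fubini's
theorem, for almost every $\omega$ it is finite for $\mu$-almost all
$\varepsilon$.

Fix such an $\omega$ and choose $K<\infty$ for which
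$E=\{\varepsilon:S(\omega,\varepsilon)\leq K\}$ has $\mu(E)>1/2$. For
any $n$, reversing the $n$th sign preserves $\mu$, so $E$ meets its
image under this map. Thus there are $\varepsilon,\varepsilon'\in E$
that differ exactly in the $n$th place. Then
$\psi^{\varepsilon}-\psi^{\varepsilon'}=\pm2\psi_{n}$, and the
triangle inequality gives $\|(q(\omega),\psi_{n})\|_{p}\leq K$.\qed

\section{A separation of variables for shifts}\label{sec:sep}

\begin{lemma}\label{sep}
Let $R>0$ and let $\phi\in C^{\infty}_{0}$ vanish for $|x|\geq R$.
There are a summable sequence $\psi_{n}$ and smooth functions $h_{n}$
on $\bR^{d}$ such that
$$
\sum_{n}\kappa_{n}<\infty,\quad\text{where}\quad
\kappa_{n}=\max_{|\alpha|\leq2}\sup|D^{\alpha}h_{n}|,
$$
and for every real-valued or $\ell_{2}$-valued distribution $q$
\begin{equation}\label{exp}
((D^{\alpha}q)(\cdot+x),\phi)=\sum_{n}D^{\alpha}h_{n}(x)\,(q,\psi_{n}),
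\quad|x|\leq R,\ |\alpha|\leq2.
\end{equation}
\end{lemma}

Proof. Extend $\phi$ periodically from the cube $[-4R,4R]^{d}$ to a
smooth function $\tilde\phi$. Choose $\zeta\in C^{\infty}_{0}$ with
$\zeta(y)=1$ for $|y|\leq2R$ and $\zeta(y)=0$ for $|y|\geq3R$. Then
$$
\phi(y-x)=\zeta(y)\tilde\phi(y-x),\quad|x|\leq R,\ y\in\bR^{d}.
$$
Write the Fourier coefficients of $\tilde\phi$ in polar form, with
moduli $r_{\xi}^{2}$ and arguments $\theta_{\xi}$, where
$\xi\in\frac{\pi}{4R}\bZ^{d}$. Since $\tilde\phi$ is real,
$$
\tilde\phi(y-x)=\sum_{\xi}r_{\xi}^{2}
\cos(\xi\cdot y+\theta_{\xi}-\xi\cdot x).
$$
Let $(h_{n}(x),\psi_{n}(y))$ enumerate all the pairs
\begin{gather*}
\big(r_{\xi}\cos(\xi\cdot x),\
r_{\xi}\zeta(y)\cos(\xi\cdot y+\theta_{\xi})\big),\\
\big(r_{\xi}\sin(\xi\cdot x),\
r_{\xi}\zeta(y)\sin(\xi\cdot y+\theta_{\xi})\big).
\end{gather*}
As $\tilde\phi$ is smooth, $r_{\xi}$ decays faster than any power of
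$|\xi|$. Hence $\psi_{n}$ is summable and $\sum_{n}\kappa_{n}<\infty$.
By the formula for the cosine of a difference,
$\phi(\cdot-x)=\sum_{n}h_{n}(x)\psi_{n}$ for $|x|\leq R$. This series
converges in $C^{\infty}_{0}$, and applying $q$ gives \eqref{exp} with
$\alpha=0$.

The sequence $(q,\psi_{n})$ is bounded because $\psi_{n}\to0$ in
$C^{\infty}_{0}$. So the series in \eqref{exp} converge uniformly in
$x$, and we may differentiate twice term by term. In view of
\eqref{shift}, this gives \eqref{exp} for $|x|<R$, and by continuity
for $|x|\leq R$.\qed

\section{Proof of Theorem \protect\ref{main}}\label{sec:proof}

Define $\hat f\in\frD$ and $\hat g\in\frD(\ell_{2})$ by
$$
\hat f_{t}=f_{t}+a^{ij}_{t}D_{ij}u_{t}+b^{i}_{t}D_{i}u_{t}
+(D_{i}g_{t},\sigma^{i\cdot}_{t})_{\ell_{2}},\qquad
\hat g_{t}=g_{t}+\sigma^{i\cdot}_{t}D_{i}u_{t}.
$$
The coefficients in \eqref{dv} are $\hat f_{t}(\cdot+x_{t})$ and
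$\hat g_{t}(\cdot+x_{t})$. The shift by $x_{t}$ preserves $\frD$ and
$\frD(\ell_{2})$, since for $q$ in either class
$(q_{t}(\cdot+x),\phi)$ is predictable for each $x$ and continuous in
$x$. It remains to check the two parts of Definition \ref{sense}.
Stopping $u_{t}$ and $x_{t}$ at $\tau$ and multiplying $f,g,b,\sigma$
by $I_{0<t\leq\tau}$ preserves predictability and reduces both parts
to the case $\tau=\infty$, which we now consider.

Fix $\phi\in C^{\infty}_{0}$ and positive integers $T$ and $R$, with
$R$ so large that $\phi$ vanishes for $|x|\geq R$. Take
$h_{n},\psi_{n}$ from Lemma \ref{sep} and put
$$
u^{n}_{t}=(u_{t},\psi_{n}),\quad f^{n}_{t}=(f_{t},\psi_{n}),\quad
g^{n}_{t}=(g_{t},\psi_{n}).
$$
By \eqref{weak}, $du^{n}_{t}=f^{n}_{t}\,dt+g^{nk}_{t}\,dw^{k}_{t}$.
It\^o's formula shows that, almost surely, for all $t$ and $n$
\begin{equation}\label{ito}
h_{n}(x_{t})u^{n}_{t}=h_{n}(0)u^{n}_{0}
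+\int_{0}^{t}G^{n}_{s}(x_{s})\,ds
+\int_{0}^{t}H^{nk}_{s}(x_{s})\,dw^{k}_{s},
\end{equation}
where
\begin{align*}
G^{n}_{t}&=f^{n}_{t}h_{n}
+u^{n}_{t}(a^{ij}_{t}D_{ij}h_{n}+b^{i}_{t}D_{i}h_{n})
+(g^{n}_{t},\sigma^{i\cdot}_{t})_{\ell_{2}}D_{i}h_{n},\\
H^{n}_{t}&=g^{n}_{t}h_{n}+u^{n}_{t}\sigma^{i\cdot}_{t}D_{i}h_{n}.
\end{align*}
By \eqref{exp}, for all $\omega$, $t$, and $|x|\leq R$,
\begin{equation}\label{sums}
\begin{gathered}
\sum_{n}h_{n}(x)u^{n}_{t}=(u_{t}(\cdot+x),\phi),\\
\sum_{n}G^{n}_{t}(x)=(\hat f_{t}(\cdot+x),\phi),\qquad
\sum_{n}H^{n}_{t}(x)=(\hat g_{t}(\cdot+x),\phi).
\end{gathered}
\end{equation}

For each $\psi\in C^{\infty}_{0}$ the norms $\|(f,\psi)\|_{1}$ and
$\|(g,\psi)\|_{2}$ are finite (a.s.) by assumption. So is
$\|(u,\psi)\|_{\infty}$, because \eqref{weak} makes $(u_{t},\psi)$
continuous (a.s.). Lemma \ref{ub} therefore yields
\begin{equation}\label{K}
K:=\sup_{n}\big(\|u^{n}\|_{\infty}+\|f^{n}\|_{1}+\|g^{n}\|_{2}\big)
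<\infty\quad\text{(a.s.)}.
\end{equation}
Using $|a^{ij}|\leq|\sigma|^{2}$, H\"older's inequality, and
\eqref{coef}, we get, with $N=N(d)$,
\begin{equation}\label{key}
\begin{split}
\sum_{n}\Big(\big\|\sup_{x}|G^{n}(x)|\big\|_{1}
&+\big\|\sup_{x}|H^{n}(x)|\big\|_{2}\Big)\\
&\leq NK\big(1+\|b\|_{1}+\|\sigma\|_{2}^{2}\big)\sum_{n}\kappa_{n}
<\infty\quad\text{(a.s.)}.
\end{split}
\end{equation}
Both parts of Definition \ref{sense} follow from this estimate.

First, by \eqref{sums} and \eqref{key}, almost surely
$$
\big\|\sup_{|x|\leq R}|(\hat f(\cdot+x),\phi)|\big\|_{1}
+\big\|\sup_{|x|\leq R}|(\hat g(\cdot+x),\phi)|\big\|_{2}<\infty.
$$
Outside one null set this holds for all large integers $R$. Each path
of $x_{t}$ is bounded on $[0,T]$, and therefore
$\hat f_{t}(\cdot+x_{t})\in\frD^{1}$ and
$\hat g_{t}(\cdot+x_{t})\in\frD^{2}(\ell_{2})$.

Second, let $\gamma=T\wedge\inf\{t:|x_{t}|\geq R\}$. Write
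\eqref{ito} at time $t\wedge\gamma$, sum over $n\leq m$, and let
$m\to\infty$. By \eqref{sums}, the terms outside the integrals
converge to $(v_{t\wedge\gamma},\phi)$ and $(v_{0},\phi)$ for all
$\omega$ and $t$. By \eqref{key}, almost surely the two integrands
converge in $L_{1}(0,\gamma)$ and $L_{2}((0,\gamma),\ell_{2})$,
respectively, and \eqref{sums} identifies their limits. Hence the
Lebesgue integrals converge uniformly in $t$ (a.s.). By \eqref{cont},
so do the stochastic integrals along a subsequence. Thus, almost
surely, for all $t$ at once
$$
(v_{t\wedge\gamma},\phi)=(v_{0},\phi)
+\int_{0}^{t\wedge\gamma}(\hat f_{s}(\cdot+x_{s}),\phi)\,ds
+\int_{0}^{t\wedge\gamma}(\hat g^{k}_{s}(\cdot+x_{s}),\phi)\,dw^{k}_{s}.
$$
Finally, let $T=R\to\infty$ through the integers. Then
$\gamma\to\infty$ for every $\omega$, and we obtain \eqref{dv}.\qed

\begin{remark}
We used \eqref{class} for $f$ and $g$ only with $R=0$. In fact, the
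supremum can be removed from Definition \ref{classes} without changing
the classes. Indeed, if $\|(q,\psi)\|_{p}<\infty$ (a.s.) for each
$\psi\in C^{\infty}_{0}$, then Lemmas \ref{sep} and \ref{ub} give, for
all large $R$,
$$
\big\|\sup_{|x|\leq R}|(q(\cdot+x),\phi)|\big\|_{p}
\leq\sup_{n}\|(q,\psi_{n})\|_{p}\sum_{n}\kappa_{n}<\infty
\quad\text{(a.s.)}.
$$
\end{remark}

\begin{remark}
Lemma 4.1 of \cite{Kr11} states that
$(u_{t\wedge\tau}(\cdot+x),\phi)$ and its derivatives in $x$ are
almost surely jointly continuous in $(t,x)$. We did not need this
fact, but it follows from the proof. Almost surely all the $u^{n}$ are
continuous, and then by \eqref{K} the first series in \eqref{sums}
converges uniformly for $t\leq T$ and $|x|\leq R$. For the
derivatives, apply this to $D^{\alpha}\phi$.
\end{remark}

\end{document}
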